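\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Rea}{{\mathbb R}}
\newcommand{\Com}{{\mathbb C}}
\newcommand{\Int}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cb}{{\cal B}}
\newcommand{\crr}{{\cal R}}
\newcommand{\cs}{{\cal S}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\mm}{{\sf m}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\enp}{\begin{flushright} $\Box$ \end{flushright}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{proposition}[theorem]{\bf Proposition}

\title{Maximal Torsion of Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a $(k-1)$-dimensional complex with $N$ facets. Hadamard's inequality bounds the order of the torsion subgroup of $H_{k-2}(X)$ by $k^{N/2}$, and Kalai proved that orders $(k/e-o(1))^{N/2}$ occur. We lower the upper bound to $(e^{-\gamma}k+o(k))^{N/2}$, where $\gamma$ is Euler's constant. This follows from a determinant inequality for signed inclusion matrices in which $e^{-\gamma}$ is best possible.

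For balanced complexes and for sum complexes we prove the stronger bound $(k!)^{N/2k}$ and show that it is asymptotically attained. In both classes the maximal torsion is therefore $(k/e+O(\log k))^{N/2}$. For sum complexes this answers a question of Meshulam.
\end{abstract}

\section{Introduction}
\label{intro}

Let $k\geq 3$ and let $X$ be a finite $(k-1)$-dimensional simplicial complex. Write $H_{k-2}(X)_{tor}$ for the torsion subgroup of its integral $(k-2)$-th homology, and $N=N(X)$ for the rank of the boundary map $\partial:C_{k-1}(X)\rightarrow C_{k-2}(X)$. Thus $N\leq f_{k-1}(X)$, and $N\leq\binom{n-1}{k-1}$ if $X$ has $n$ vertices. We study the constant
$$t_k=\sup\big\{|H_{k-2}(X)_{tor}|^{2/N(X)}~:~N(X)>0\big\}.$$
The classical estimates are
\begin{equation}
\label{classic}
\frac{k}{e}\leq t_k\leq k.
\end{equation}
Kalai \cite{K83} derived the lower bound from his enumeration of hypertrees. The upper bound is Hadamard's inequality. It appears in \cite{K83} for hypertrees, as a lemma of Gabber in \cite{S99}, and as an observation of Kalai, Meshulam and Weinberger in \cite{M12}. It has served as the basic estimate for torsion in the homology of arithmetic groups \cite{S99} and of random complexes \cite{HKP}.

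Later work has shown that exponentially large torsion is widespread. Newman \cite{N19} realized every finite abelian group on a number of vertices that is optimal up to a constant factor. M\'esz\'aros \cite{Mes} proved that the torsion of determinantal hypertrees has a deterministic growth rate. Vander Werf \cite{VW} gave upper bounds for hypertrees which gain when the vertex degrees are far from uniform. As far as we know, the bound $t_k\leq k$ itself has not been improved for any $k\geq 3$.

Let $\gamma=0.5772\ldots$ be Euler's constant. Our main result is the following
\begin{theorem}
\label{general}
{\rm (i)} $t_k\leq e^{-\gamma}k+O(k^{1/5}\log k)$.\\
{\rm (ii)} For every $k\geq 3$,
$$t_k\leq \sum_{j=0}^{k-1}\frac{k-1}{k-1+j}<k.$$
\end{theorem}

Part (i) is a statement about determinants. Call a real square matrix $B$ a {\it $k$-inclusion matrix} if its rows are indexed by distinct $(k-1)$-sets, its columns by distinct $k$-sets, and $B_{\tau\sigma}=0$ unless $\tau\subset\sigma$.
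\begin{theorem}
\label{matrix}
If $B$ is an $N\times N$ $k$-inclusion matrix with entries in $\{0,\pm1\}$ then
$$|\det B|^{2/N}\leq e^{-\gamma}k+O(k^{1/5}\log k),$$
with an absolute implied constant. The constant $e^{-\gamma}$ cannot be replaced by a smaller one.
\end{theorem}

For two classes of complexes we close the gap in (\ref{classic}) asymptotically. The complex $X$ is {\it balanced} if its vertices can be colored with $k$ colors so that no edge is monochromatic. The next bound has the same form as Bregman's inequality for permanents \cite{B73}.
\begin{theorem}
\label{balanced}
If $X$ is balanced then
$$|H_{k-2}(X)_{tor}|\leq (k!)^{N/2k}.$$
The supremum of $|H_{k-2}(X)_{tor}|^{2/N}$ over balanced complexes is $k/e+O(\log k)$.
\end{theorem}

The second class was introduced by Linial, Meshulam and Rosenthal \cite{LMR10}. For a prime $p>k$ and $A\subset\FF_p$, the {\it sum complex} $X_{A,k}$ consists of all subsets of $\FF_p$ with fewer than $k$ elements, together with the $k$-subsets whose sum lies in $A$. Its homology over every field was found in \cite{LMR10,M12}. Prompted by computer experiments, Meshulam \cite{M12} asked for the maximal torsion of a sum complex. For an integer $L\geq 3$ let
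$$A_L=\{0,1,L,L^2,\ldots,L^{k-2}\}.$$
\begin{theorem}
\label{sum}
Let $N=\binom{p-1}{k-1}$.\\
{\rm (i)} For every $A\subset\FF_p$,
$$|H_{k-2}(X_{A,k})_{tor}|\leq (k!)^{N/2k}.$$
{\rm (ii)} There is an absolute constant $C$ such that for $L\geq L_0(k)$ and $p\geq p_0(k,L)$, the group $H_{k-2}(X_{A_L,k})$ is finite and
$$|H_{k-2}(X_{A_L,k})|\geq (k!/k^C)^{N/2k}.$$
Hence for $p$ large in terms of $k$, the maximal torsion of a sum complex is $(k/e+O(\log k))^{N/2}$.
\end{theorem}

\noindent
{\bf Example:} Let $k=3$. The bounds (\ref{classic}) place the maximal torsion between $1.05^N$ and $1.74^N$, and \cite{M12} reports a sum complex on $83$ vertices whose torsion exceeds $1.17^N$. By Theorem \ref{general}(ii) every $2$-complex has torsion at most $(13/6)^{N/2}<1.472^N$. For balanced complexes and sum complexes the bound is $6^{N/6}<1.349^N$. On the other hand, we show in Section \ref{lowers} that $|H_1(X_{\{0,1,L\},3})|>1.2^N$ for all large $L$ and $p\geq p_0(L)$.
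\ \\ \\
{\bf Remarks:}
\\
1) For general complexes we do not determine the asymptotics of $t_k$. Theorem \ref{general} confines the limit points of $t_k/k$ to the interval $[1/e,e^{-\gamma}]\approx[0.368,0.561]$.
\\
2) The proof of the upper bound in Theorem \ref{balanced} does not use the signs in the boundary matrix. By the last assertion of Theorem \ref{matrix}, the determinant inequality behind it fails for arbitrary signs once the coloring is dropped.
\ \\

Section \ref{s:det} passes from torsion to determinants and proves Theorem \ref{general}(ii). Balanced complexes are treated in Section \ref{s:bal}. Section \ref{s:gen} proves Theorem \ref{matrix}. Its main step is a differential inequality for the resolvent of an inclusion matrix, which compares the squared singular values with the exponential distribution. Theorem \ref{sum} is proved in Section \ref{s:sum}, and Section \ref{s:remarks} lists what remains open.

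\section{From Torsion to Determinants}
\label{s:det}

\begin{claim}
\label{minor}
If $B$ is a nonsingular $N\times N$ submatrix of $\partial$ then $|H_{k-2}(X)_{tor}|\leq|\det B|$.
\end{claim}
\noindent
{\bf Proof:} The group $C_{k-2}(X)/Z_{k-2}(X)$ is free, so $H_{k-2}(X)$ and the cokernel of $\partial$ have the same torsion. By the Smith normal form, the order of this torsion is the greatest common divisor of the $N\times N$ minors of $\partial$.
{\enp}

Such a $B$ is a $k$-inclusion matrix with entries in $\{0,\pm1\}$, so Theorem \ref{general}(i) follows from Theorem \ref{matrix}. We write $\crr$ and $\cs$ for the sets of faces that index the rows and the columns of $B$. We shall repeatedly use the fact that $|\det B|$ is the product of the distances of each row (or column) from the span of the preceding ones.
\ \\ \\
{\bf Proof of Theorem \ref{general}(ii):} Order $\cs$ arbitrarily and fix $\sigma\in\cs$. For $\tau\in\crr$ with $\tau\subset\sigma$, let $j_\tau$ be the number of earlier faces $\sigma'\in\cs$ that contain $\tau$, and let $\lambda_\tau=1/(j_\tau+k-1)$. Consider the chain
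$$c=\sigma-\sum_{\tau\in\crr,\,\tau\subset\sigma}\lambda_\tau\sum_{\sigma'<\sigma,\,\sigma'\supset\tau}B_{\tau\sigma}B_{\tau\sigma'}\,\sigma'.$$
The coefficient of $\tau$ in $\partial c$ is $\pm(1-j_\tau\lambda_\tau)$. Each $\sigma'$ in the inner sum also contributes $\pm\lambda_\tau$ to $k-1$ faces that are not contained in $\sigma$.

Such a face has the form $\rho=(\sigma\cup\{v\})\setminus\{u,u'\}$ with $v\notin\sigma$ and $u,u'\in\sigma$. It can receive contributions only from $(\sigma\cup\{v\})\setminus\{u\}$ and $(\sigma\cup\{v\})\setminus\{u'\}$. The signs of these two simplices in $c$, relative to $\sigma$, are the same as in the cycle that bounds the simplex $\sigma\cup\{v\}$. Hence, if both contribute to $\rho$, they do so with opposite signs. It follows that
$$\|Bc\|^2\leq\sum_{\tau}\left((1-j_\tau\lambda_\tau)^2+(k-1)j_\tau\lambda_\tau^2\right)=\sum_\tau\frac{k-1}{k-1+j_\tau}.$$
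This bounds the squared distance of column $\sigma$ from the span of the earlier columns.

Let $d_\tau$ be the number of nonzero entries in row $\tau$ and let $g(d)=\sum_{j=0}^{d-1}\frac{k-1}{k-1+j}$. Summing over $\sigma$, the squared distances add up to at most $\sum_{\tau\in\crr}g(d_\tau)$. The function $g$ is increasing and concave and the average of $d_\tau$ is at most $k$, so this sum is at most $Ng(k)$. The inequality of arithmetic and geometric means gives $(\det B)^2\leq g(k)^N$.
{\enp}

\section{The Balanced Case}
\label{s:bal}

Let $X$ be balanced and let $B$ be as in Claim \ref{minor}, with rows $b_\tau\in\Rea^{\cs}$. Each $\tau\in\crr$ misses exactly one color. Let $\crr_i$ be the set of those that miss color $i$, and let $n_i=|\crr_i|$. Name the colors so that $n_1\leq\cdots\leq n_k$, and put $N_i=n_1+\cdots+n_i$.
\begin{proposition}
\label{colors}
$$(\det B)^2\leq\prod_{\{i\,:\,n_i>0\}}\left(\frac{N_i}{n_i}\right)^{n_i}.$$
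\end{proposition}
\noindent
{\bf Proof:} Let $Q_i$ be the orthogonal projection of $\Rea^{\cs}$ onto the orthogonal complement of the rows in $\crr_{i+1}\cup\cdots\cup\crr_k$. Since $B$ is nonsingular, $\tr Q_i=N_i$.

Partition $\cs$ into blocks according to the vertex of color $i$. A face in $\crr_j$ with $j\neq i$ has a vertex of color $i$, so its row is supported in a single block. Thus $Q_i$ is block diagonal. On the other hand, the row of a face $\tau\in\crr_i$ has at most one nonzero entry in each block. Therefore
$$\|Q_ib_\tau\|^2=\sum_{\sigma\in\cs,\,\sigma\supset\tau}Q_i(\sigma,\sigma)\qquad\mbox{for }\tau\in\crr_i.$$
Each $\sigma$ contains at most one member of $\crr_i$, so $\sum_{\tau\in\crr_i}\|Q_ib_\tau\|^2\leq N_i$. Listing the rows in the order $\crr_k,\ldots,\crr_1$ we obtain
$$(\det B)^2\leq\prod_{i=1}^k\prod_{\tau\in\crr_i}\|Q_ib_\tau\|^2,$$
and the proposition follows from the inequality of the means.
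{\enp}
\noindent
{\bf Proof of Theorem \ref{balanced}:} Applying $\log y\leq y-1$ to $y=N_i/(in_i)$ gives
$$\log(\det B)^2\leq\sum_{i=1}^k\left(n_i\log i+\frac{N_i}{i}-n_i\right)=\sum_{j=1}^kn_jc_j,
\qquad c_j=\log j-1+\sum_{i=j}^k\frac1i .$$
Here $c_{j+1}-c_j=\log(1+1/j)-1/j<0$ and $\sum_jc_j=\log k!$. As the $n_j$ are nondecreasing, Chebyshev's sum inequality yields $\log(\det B)^2\leq\frac Nk\log k!$. This proves the upper bound, and $(k!)^{1/k}=k/e+O(\log k)$ by Stirling's formula.

For the lower bound we repeat Kalai's counting argument with Adin's formula \cite{A92}. Let $Y$ be the join of $k$ sets of size $n$, and let $N=n^k-(n-1)^k$. The formula states that
$$\sum_X|H_{k-2}(X)|^2=n^{k(n-1)^{k-1}},$$
where $X$ runs over the rationally acyclic subcomplexes of $Y$ that contain its $(k-2)$-skeleton. Each of them has $N$ faces of dimension $k-1$, so there are at most $(en^k/N)^N$ terms. Hence some $X$ satisfies
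$$|H_{k-2}(X)|^{2/N}\geq n^{k(n-1)^{k-1}/N}\cdot\frac{N}{en^k},$$
and the right hand side tends to $k/e$ as $n\rightarrow\infty$.
{\enp}

\section{The General Case}
\label{s:gen}

Subsection \ref{ident} attaches to each vertex an identity for the resolvent of an inclusion matrix. The identities are summed into a differential inequality in Subsection \ref{ode}, and Theorem \ref{matrix} is deduced in Subsection \ref{dets}. Matrix norms in this section are Frobenius norms.

\subsection{A Resolvent Identity}
\label{ident}

Let $F$ be a real $k$-inclusion matrix and let
$$G=(I+F^TF)^{-1},\qquad \tG=(I+FF^T)^{-1},\qquad R=FG=\tG F.$$
Then
\begin{equation}
\label{basic}
R^TF=I-G,\quad FR^T=I-\tG,\quad R^TR=G-G^2,\quad RR^T=\tG-\tG^2.
\end{equation}
Fix a vertex $v$. Let $P$ be the coordinate projection onto the columns whose index contains $v$, and let $\tP$ be the corresponding projection for the rows. The matrix
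$$F_v=FP-\tP F$$
retains exactly the entries $F_{\tau\sigma}$ with $\sigma\setminus\tau=\{v\}$. Thus
\begin{equation}
\label{fv}
F_vP=F_v,\qquad \tP F_v=0,\qquad \sum_vF_v=F.
\end{equation}
Define
$$Y_v=\tr(F_vGF_v^T\tG),\qquad T_v=\tr(F_vR^TF_vR^T).$$

Part (a) of the next proposition plays the role that Gaussian integration by parts plays for random matrices. It is the infinitesimal form of the fact, familiar from the weighted enumeration of hypertrees \cite{K83,VW}, that giving a weight to a vertex only rescales rows and columns.
\begin{proposition}
\label{vertex}
{\rm (a)} $\tr(F_vR^T)=Y_v+T_v$.\\
{\rm (b)} $Y_v\geq\|(I-\tP)RP\|^2$.
\end{proposition}
\noindent
{\bf Proof:} By the definition of $F_v$ and by (\ref{basic}),
\begin{equation}
\label{gfg}
GF_v^T\tG=GPR^T-R^T\tP\tG
\end{equation}
and
$$R^TF_vR^T=(I-G)PR^T-R^T\tP(I-\tG).$$
The sum of these two matrices is $PR^T-R^T\tP$. Multiplying by $F_v$, taking traces and using (\ref{fv}) gives (a).

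For (b), multiply (\ref{gfg}) by $F_v=FP-\tP F$ and take traces. This gives
$$Y_v=\tr\big(PGP(I-G)\big)+\tr\big(\tP\tG\tP(I-\tG)\big)-2\|\tP RP\|^2.$$
The first term satisfies
$$\tr(PG)-\|PGP\|^2\geq\tr(PG)-\|GP\|^2=\tr\big(P(G-G^2)\big)=\|RP\|^2.$$
In the same way the second term is at least $\|\tP R\|^2\geq\|\tP RP\|^2$. Hence
$$Y_v\geq\|RP\|^2-\|\tP RP\|^2=\|(I-\tP)RP\|^2.$$
{\enp}

\subsection{A Differential Inequality}
\label{ode}

Let $W$ be an $N\times N$ $k$-inclusion matrix such that the squares $w_{\tau\sigma}=W_{\tau\sigma}^2$ form a doubly stochastic matrix. Fix $\epsilon>0$ and let
\begin{equation}
\label{theta}
\theta=\frac1N\sum_{w_{\tau\sigma}>\epsilon}w_{\tau\sigma},\qquad \eta=\epsilon+\frac{\theta}{4}.
\end{equation}
\begin{proposition}
\label{compare}
For every $S>0$,
$$\frac1N\log\det(I+SW^TW)\leq(1+\eta)\int_0^\infty\log(1+Sx)e^{-x}\,dx.$$
\end{proposition}

Let $x_1,\ldots,x_N$ be the eigenvalues of $W^TW$, and for $s>0$ let
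$$u(s)=\frac1N\sum_{i=1}^N\frac{sx_i}{1+sx_i}.$$
Proposition \ref{compare} rests on the following
\begin{claim}
\label{diffin}
$s^2u'(s)+(1+s)u(s)\leq(1+\eta)s$.
\end{claim}
\noindent
{\bf Proof:} Apply Subsection \ref{ident} to $F=\sqrt s\,W$. Since $F$ is square, $G$ and $\tG$ have the same eigenvalues, and
\begin{equation}
\label{trg}
\tr \tG^2=\tr G^2=N\big(1-u(s)-su'(s)\big).
\end{equation}
Let $Y=\sum_vY_v$ and $T=\sum_vT_v$. Summing Proposition \ref{vertex}(a) over $v$ gives
\begin{equation}
\label{yt}
Nu(s)=\tr(FR^T)=Y+T.
\end{equation}

Fix $v$ and let $\cs_v$ be the set of column indices $\sigma\ni v$ such that $\bar\sigma=\sigma\setminus\{v\}$ is a row index. The map $\sigma\mapsto\bar\sigma$ is injective. Put $a_\sigma=F_{\bar\sigma\sigma}$, so that $a_\sigma^2=sw_{\bar\sigma\sigma}$. Then
$$Y_v=\sum_{\sigma,\rho\in\cs_v}(a_\sigma G_{\sigma\rho})(a_\rho\tG_{\bar\rho\bar\sigma})
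\leq\frac12\sum_{\sigma\in\cs_v}a_\sigma^2\Big((G^2)_{\sigma\sigma}+(\tG^2)_{\bar\sigma\bar\sigma}\Big).$$
As $v$ varies, each nonzero entry of $F$ occurs exactly once as some $a_\sigma$. Double stochasticity therefore implies
\begin{equation}
\label{ybound}
Y\leq\frac s2\big(\tr G^2+\tr\tG^2\big)=s\,\tr G^2.
\end{equation}
Similarly
$$T_v=\sum_{\sigma,\rho\in\cs_v}(a_\sigma R_{\bar\sigma\rho})(a_\rho R_{\bar\rho\sigma})\leq\sum_{\sigma\in\cs_v}a_\sigma^2\nu_\sigma,
\qquad\mbox{where}\quad\nu_\sigma=\sum_{\rho\in\cs_v}R_{\bar\sigma\rho}^2.$$
By (\ref{basic}) the eigenvalues of $RR^T$ are at most $1/4$, so $\nu_\sigma\leq1/4$. By Proposition \ref{vertex}(b),
$$\sum_{\sigma\in\cs_v}\nu_\sigma\leq\|(I-\tP)RP\|^2\leq Y_v.$$
Use the first estimate for the terms with $w_{\bar\sigma\sigma}>\epsilon$ and the second for the others. Summing over $v$ we get
$$T\leq s\epsilon Y+s\theta N/4.$$
If $T>0$ then $Y\leq Nu(s)\leq N$ by (\ref{yt}). So in all cases $T\leq s\eta N$. Together with (\ref{trg}), (\ref{yt}) and (\ref{ybound}) this gives $u\leq s(1-u-su')+s\eta$.
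{\enp}
\noindent
{\bf Proof of Proposition \ref{compare}:} Let $u_0(s)=\int_0^\infty\frac{sx}{1+sx}e^{-x}dx$. Integration by parts shows that
$$u_0(s)=\int_0^\infty\frac{s\,e^{-x}}{(1+sx)^2}\,dx=s\big(1-u_0(s)-su_0'(s)\big).$$
By Claim \ref{diffin}, the bounded function $h=u-(1+\eta)u_0$ satisfies $s^2h'+(1+s)h\leq0$. In other words $se^{-1/s}h(s)$ is nonincreasing. It tends to $0$ as $s\rightarrow0$, so $u\leq(1+\eta)u_0$. Dividing by $s$ and integrating over $(0,S)$ gives the result.
{\enp}

\subsection{Determinants of Inclusion Matrices}
\label{dets}

We reduce to the doubly stochastic case by matrix scaling, as is done for permanents in \cite{LSW}.
\ \\ \\
{\bf Proof of Theorem \ref{matrix}:} We may assume that $\det B\neq0$. Replace by zero every entry that occurs in no nonzero term of the permutation expansion of $\det B$. This does not change the determinant, and now every positive entry of the matrix $(B_{\tau\sigma}^2)$ lies on a positive diagonal. By the theorem of Sinkhorn and Knopp \cite{SK} there are positive numbers $r_\tau,c_\sigma$ such that the matrix $w_{\tau\sigma}=r_\tau c_\sigma B_{\tau\sigma}^2$ is doubly stochastic. Let $W_{\tau\sigma}=\sqrt{r_\tau c_\sigma}\,B_{\tau\sigma}$. Then
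\begin{equation}
\label{scale}
\begin{split}
\log(\det B)^2&=\log(\det W)^2-\sum_\tau\log r_\tau-\sum_\sigma\log c_\sigma\\
&=\log(\det W)^2-\sum_{\tau,\sigma}w_{\tau\sigma}\log w_{\tau\sigma}.
\end{split}
\end{equation}
Put $S=k^{4/5}$ and $\epsilon=e(1+S)^{1/4}/k$, and define $\theta$ and $\eta$ by (\ref{theta}).

A column of $w$ has at most $k$ nonzero entries. List them as $y_1,\ldots,y_k$, adding zeros if necessary. Since $\sum_i y_i=1$,
$$\log k+\sum_{i=1}^ky_i\log y_i=\sum_{i=1}^k\Big(y_i\log(ky_i)-y_i+\frac1k\Big).$$
All terms on the right are nonnegative, and a term with $y_i>\epsilon$ is at least $y_i\log(\epsilon k/e)=\frac{y_i}{4}\log(1+S)$. Averaging over the columns we obtain
\begin{equation}
\label{entropy}
-\frac1N\sum_{\tau,\sigma}w_{\tau\sigma}\log w_{\tau\sigma}\leq\log k-\frac\theta4\log(1+S).
\end{equation}

Next, $S^N(\det W)^2\leq\det(I+SW^TW)$, and the integral in Proposition \ref{compare} is at most $\log(1+S)$ by Jensen's inequality. As $\int_0^\infty e^{-x}\log x\,dx=-\gamma$, it follows that
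\begin{equation}
\label{detw}
\begin{split}
\frac1N\log(\det W)^2&\leq\int_0^\infty\log\Big(x+\frac1S\Big)e^{-x}dx+\eta\log(1+S)\\
&=-\gamma+O\Big(\frac{\log S}{S}\Big)+\Big(\epsilon+\frac\theta4\Big)\log(1+S).
\end{split}
\end{equation}
When (\ref{entropy}) and (\ref{detw}) are substituted in (\ref{scale}) the terms containing $\theta$ cancel. Therefore
$$\frac1N\log(\det B)^2\leq\log k-\gamma+O(k^{-4/5}\log k),$$
which is the required bound.

To see that $e^{-\gamma}$ is optimal, let $B$ be the $0/1$ inclusion matrix of all $(k-1)$-subsets versus all $k$-subsets of a set of size $2k-1$. Its singular values are well known (see e.g. \cite{GM}). They are $k-i$ for $0\leq i\leq k-1$, with multiplicities $\binom{2k-1}{i}-\binom{2k-1}{i-1}$. If $J$ is a random singular value, chosen according to multiplicity, then for $0\leq j\leq k$
$$\Pr[J>j]=\binom{2k-1}{k-1-j}\Big/\binom{2k-1}{k-1}=\prod_{i=1}^j\frac{k-i}{k+i}.$$
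Hence $\Pr[J^2/k>x]\rightarrow e^{-x}$ as $k\rightarrow\infty$. Moreover $\Pr[J\leq j]\leq j(j+1)/k$, so $\Pr[J^2/k\leq x]\leq2x$ and the negative parts of $\log(J^2/k)$ are uniformly integrable. Thus
$$\frac1N\log(\det B)^2=\EE\log J^2\geq\log k-\gamma-o(1).$$
{\enp}

\section{Torsion of Sum Complexes}
\label{s:sum}

\subsection{A Product Formula}

Let $\omega=e^{2\pi i/p}$ and let $A=\{a_1,\ldots,a_k\}\subset\FF_p$. Then $X=X_{A,k}$ has $N=\binom{p-1}{k-1}$ faces of dimension $k-1$. Let $\cb_k$ be the set of increasing $k$-tuples in $\{0,\ldots,p-1\}$, and for $\beta=(b_1,\ldots,b_k)\in\cb_k$ let $M_\beta=(\omega^{b_ia_j})_{i,j=1}^k$. By Chebotar\"ev's theorem \cite{SL} every $M_\beta$ is nonsingular, and consequently $H_{k-2}(X)$ is finite \cite{LMR10}. The following formula is the determinant counterpart of the rank computations in \cite{LMR10,M12}, and is obtained by the same Fourier method.
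\begin{proposition}
\label{product}
$$|H_{k-2}(X_{A,k})|^2=p^{-\binom{p-2}{k-2}}\prod_{\beta\in\cb_k}|\det M_\beta|^{2/p}.$$
\end{proposition}
\noindent
{\bf Proof:} Identify the complex $(k-1)$-chains of the full simplex on $\FF_p$ with $\bigwedge^k\Com^p$. Let $\hat\partial$ consist of the $N$ rows of its boundary matrix whose index avoids the vertex $0$. These rows form a basis of the space of coboundaries. Kalai \cite{K83} showed that $\det(\hat\partial\hat\partial^T)=p^{\binom{p-2}{k-1}}$, and that the minor of $\hat\partial$ on the columns of $X$ is $\pm|H_{k-2}(X)|$. The orthogonal projection onto the coboundaries is $K=\hat\partial^T(\hat\partial\hat\partial^T)^{-1}\hat\partial$. Its compression $K_X$ to $C_{k-1}(X;\Com)$ therefore satisfies
\begin{equation}
\label{kx}
\det K_X=p^{-\binom{p-2}{k-1}}|H_{k-2}(X)|^2.
\end{equation}

Let $f_b=p^{-1/2}\sum_x\omega^{bx}e_x$, and for $t\in\FF_p$ let $f_{\beta+t}=f_{b_1+t}\wedge\cdots\wedge f_{b_k+t}$. The coboundaries are the multiples of $f_0$ in the exterior algebra. Thus $K$ fixes $f_{\beta+t}$ if $-t\in\{b_1,\ldots,b_k\}$, and annihilates it otherwise. Translations act freely on the $k$-subsets of $\FF_p$. Hence $\bigwedge^k\Com^p$ is the orthogonal sum of $\binom pk/p=N/k$ subspaces $V_\beta$, one for each orbit, with orthonormal bases $\{f_{\beta+t}:t\in\FF_p\}$.

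Let $U$ be the operator that multiplies each simplex $\sigma$ by $\omega^{\sum_{x\in\sigma}x}$. Then $C_{k-1}(X;\Com)$ is the sum of the eigenspaces of $U$ with eigenvalues $\omega^a$, $a\in A$. Since $Uf_{\beta+t}=f_{\beta+t+1}$, the component of $C_{k-1}(X;\Com)$ in $V_\beta$ has the orthonormal basis
$$g_j=p^{-1/2}\sum_{t\in\FF_p}\omega^{-a_jt}f_{\beta+t}\qquad(1\leq j\leq k).$$
Now $Kg_j=p^{-1/2}\sum_i\omega^{b_ia_j}f_{\beta-b_i}$, so the corresponding block of $K_X$ has determinant $p^{-k}|\det M_\beta|^2$. This number is the same for all $p$ members of the orbit. Therefore
$$\det K_X=p^{-N}\prod_{\beta\in\cb_k}|\det M_\beta|^{2/p},$$
and the proposition follows from (\ref{kx}).
{\enp}
\noindent
{\bf Proof of Theorem \ref{sum}(i):} Suppose first that $|A|=k$. The Cauchy--Binet formula gives $\sum_\beta|\det M_\beta|^2=p^k$. Since $\binom{p-2}{k-2}=\frac{k-1}{p-1}N$, Proposition \ref{product} and the inequality of the means yield
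$$|H_{k-2}(X_{A,k})|^{2k/N}\leq p^{-\frac{k(k-1)}{p-1}}\frac{p^k}{\binom pk}=k!\,\prod_{i=0}^{k-1}\frac{p^{-2i/(p-1)}}{1-i/p}.$$
The function $\log(1-x/p)$ is concave on $[0,p-1]$, so $1-i/p\geq p^{-i/(p-1)}$ and the last product is at most $1$.

If $|A|>k$, choose a $k$-set $A'\subset A$. Then $H_{k-2}(X_{A,k})$ is a quotient of the finite group $H_{k-2}(X_{A',k})$. If $|A|<k$, choose a $k$-set $A'\supset A$. The boundary map is injective on $C_{k-1}(X_{A',k})$, so the group of $(k-2)$-boundaries of $X_{A,k}$ is a direct summand of that of $X_{A',k}$. Hence $H_{k-2}(X_{A,k})_{tor}$ embeds in $H_{k-2}(X_{A',k})$.
{\enp}

\subsection{The Mahler Measure of the Determinant}

The {\it Mahler measure} $\mm(f)$ of a nonzero polynomial $f$ is the expectation of $\log|f|$ when the variables are independent and uniform on the unit circle. Let $\mu_k$ be the Mahler measure of the $k\times k$ determinant, regarded as a polynomial in $k^2$ variables. In this subsection $c,C_1,C_2,\ldots$ are positive absolute constants.
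\begin{proposition}
\label{mahler}
$2\mu_k\geq\log k!-C_1\log k$.
\end{proposition}

As usual for random determinants, we expose the rows one at a time. Given the first $k-j$ rows, which are almost surely independent, the next row $z$ has distance $\|Qz\|$ from their span, where $Q$ is an orthogonal projection of rank $j$. Proposition \ref{mahler} is therefore obtained by summing the following estimate over $1\leq j\leq k$.
\begin{claim}
Let $Q$ be an orthogonal projection of rank $j\geq1$ on $\Com^k$, and let the coordinates of $z$ be independent and uniform on the unit circle. Then
$$\EE\log\|Qz\|^2\geq\log j-C_2/j.$$
\end{claim}
\noindent
{\bf Proof:} Let $\xi=\|Qz\|^2/j$, so that $\xi-1=\frac1j\sum_{l\neq l'}Q_{ll'}\bar z_lz_{l'}$. Then $\EE\xi=1$ and $\EE(\xi-1)^2\leq1/j$. Multiplying the $z_l$ by independent random signs does not change their distribution. As a quadratic form in these signs, $\xi-1$ has second moment at most $2/j$. Bonami's inequality $\EE f^4\leq81(\EE f^2)^2$ for quadratic forms in random signs (see \cite{OD}) gives $\EE(\xi-1)^4\leq324/j^2$. Hence
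\begin{equation}
\label{tail}
\Pr[\xi<1/2]\leq C_3/j^2.
\end{equation}

We also need a negative moment. The Bessel function $J_0(y)=\EE\, e^{iy\,{\rm Re}\,z_1}$ equals $1-y^2/4+O(y^4)$ near $0$, has modulus less than $1$ for $y\neq0$, and is $O(|y|^{-1/2})$ at infinity. Thus $|J_0(y)|\leq(1+cy^2)^{-1/4}$. For a unit vector $a\in\Com^k$, the characteristic function $\phi$ of ${\rm Re}\langle a,z\rangle$ therefore satisfies
$$|\phi(y)|=\prod_{l}|J_0(|a_l|y)|\leq(1+cy^2)^{-1/4}.$$
By Esseen's concentration inequality \cite{E66},
$$\Pr\big[|\langle a,z\rangle|\leq t\big]\leq C_4t\int_{-1/t}^{1/t}|\phi(y)|\,dy\leq C_5\sqrt t,$$
and so $\EE|\langle a,z\rangle|^{-1/4}\leq C_6$. Now let $a$ be uniform on the unit sphere of the range of $Q$. Then $\EE_a|\langle a,z\rangle|^2=\xi$, and Jensen's inequality gives $\EE\xi^{-1/8}\leq C_6$. In particular $\EE[1_{\xi<1/2}\log^2\xi]\leq C_7$.

Finally, for every $\xi>0$
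$$\log\xi\geq(\xi-1)-(\xi-1)^2-1_{\xi<1/2}|\log\xi|.$$
The claim follows by taking expectations and estimating the last term by the Cauchy--Schwarz inequality and (\ref{tail}).
{\enp}

\subsection{Sum Complexes with Large Torsion}
\label{lowers}

Write $A_L=\{a_1<\cdots<a_k\}$ and let
$$D_L(x)=\det(x_i^{a_j})_{i,j=1}^k,\qquad V(x)=\prod_{i<j}(x_j-x_i),\qquad S_L=D_L/V.$$
Then $S_L\in\Int[x_1,\ldots,x_k]$ is a Schur polynomial. Since $\mm(V)=0$, we have $\mm(S_L)=\mm(D_L)$. We use three known results.
\begin{itemize}
\item[(a)] (Dvornicich and Zannier \cite{DZ}.) If $k\geq3$ and $0=a_1<\cdots<a_k$ have greatest common divisor $1$, then $\det(x_i^{a_j})/V$ is either constant or irreducible over $\Com$.
\item[(b)] (Lind, Schmidt and Verbitskiy \cite{LSV}, Theorem 1.3 and Sections 2 and 7.) Let $f$ be an irreducible integer Laurent polynomial in $k$ variables such that $f(x_1^{-1},\ldots,x_k^{-1})$ is not $\pm f$ times a monomial. Then $n^{-k}\sum\log|f(\zeta)|\rightarrow\mm(f)$ as $n\rightarrow\infty$, where the sum is over the $k$-tuples $\zeta$ of $n$-th roots of unity with $f(\zeta)\neq0$. (Dimitrov \cite{D16} later removed the assumptions on $f$.)
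\item[(c)] (Lawton \cite{L83}.) For $r\in\Int^d$ let $q(r)$ be the least sup-norm of a nonzero integer vector orthogonal to $r$. If $f$ is a nonzero polynomial in $d$ variables then $\mm(f(t^{r_1},\ldots,t^{r_d}))\rightarrow\mm(f)$ as $q(r)\rightarrow\infty$.
\end{itemize}

\begin{claim}
\label{limit}
For every $L\geq3$,
$$\liminf_{p\rightarrow\infty}\frac{\log|H_{k-2}(X_{A_L,k})|}{\binom{p-1}{k-1}}\geq\frac{\mm(D_L)}{k}.$$
\end{claim}
\noindent
{\bf Proof:} Let $p>L^{k-2}$. The discriminant of $x^p-1$ is $\pm p^p$, and each pair of elements of $\FF_p$ occurs in $\binom{p-2}{k-2}$ members of $\cb_k$. Hence $\prod_\beta|V(\omega^{b_1},\ldots,\omega^{b_k})|^{2/p}=p^{\binom{p-2}{k-2}}$. Proposition \ref{product} can thus be rewritten as
\begin{equation}
\label{schursum}
\log|H_{k-2}(X_{A_L,k})|=\frac{1}{p\,k!}\sum_\zeta\log|S_L(\zeta)|,
\end{equation}
where $\zeta$ runs over the $k$-tuples of distinct $p$-th roots of unity.

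The polynomial $S_L$ is primitive and nonconstant, and it is irreducible by (a). The set of exponents of $x_1$ in $D_L$ is $A_L$. This set is not a translate of $-A_L$, because its first gap is $1$ and its last gap is at least $2$. Thus $D_L(x^{-1})$ is not $\pm D_L$ times a monomial. The polynomial $V$ does have this symmetry, so $S_L$ does not, and (b) applies to $S_L$.

There are $O(p^{k-1})$ tuples with a repeated coordinate, and $\log|S_L|$ is bounded above on the torus. Omitting these tuples from the sum in (b) therefore lowers it by at most $O(p^{k-1})$. So the sum in (\ref{schursum}) is at least $(\mm(S_L)-o(1))p^k$, which proves the claim.
{\enp}

\begin{claim}
\label{generic}
$\lim_{L\rightarrow\infty}\mm(D_L)=\mu_k$.
\end{claim}
\noindent
{\bf Proof:} Let $\Phi$ be the determinant of the $k\times k$ matrix whose first column consists of ones and whose other entries are independent variables $z_{ij}$. Dividing each row of a generic matrix by its first entry shows that $\mm(\Phi)=\mu_k$. For $n\geq k-1$, $1\leq i\leq k$ and $2\leq j\leq k$ let $r_{ij}=L^{n(i-1)+j-2}$. Then
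$$\Phi\big((t^{r_{ij}})\big)=D_L\big(t,t^{L^n},\ldots,t^{L^{n(k-1)}}\big).$$
The $r_{ij}$ are distinct powers of $L$, so $q(r)\geq L$. By (c), the Mahler measure of the left hand side tends to $\mu_k$ as $L\rightarrow\infty$, uniformly in $n$. For fixed $L$ the Mahler measure of the right hand side tends to $\mm(D_L)$ as $n\rightarrow\infty$, again by (c).
{\enp}
\noindent
{\bf Proof of Theorem \ref{sum}(ii):} By Claims \ref{limit} and \ref{generic}, for $L\geq L_0(k)$ and $p\geq p_0(k,L)$ we have
$$\frac{2k}{N}\log|H_{k-2}(X_{A_L,k})|\geq2\mu_k-1.$$
By Proposition \ref{mahler} this is at least $\log k!-(C_1+1)\log k$.
{\enp}

D'Andrea and Lal\'{\i}n \cite{DL} computed that $\mu_3=9\zeta(3)/(2\pi^2)$. Since $e^{\mu_3/3}=1.2004\ldots$, Claims \ref{limit} and \ref{generic} also give the lower bound stated in the Example of Section \ref{intro}.

\section{Concluding Remarks}
\label{s:remarks}

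The following two questions remain open.
\begin{itemize}
\item
Does $t_k/k$ tend to $1/e$? The $0/1$ matrix that shows the optimality of Theorem \ref{matrix} does not carry the signs of a boundary map. An argument that goes below $e^{-\gamma}$ by bounding an arbitrary nonsingular maximal minor must therefore use these signs. Among our general upper bounds, only Theorem \ref{general}(ii) does so.
\item
For fixed $k$, the limit points of $\max_A|H_{k-2}(X_{A,k})_{tor}|^{1/N}$ as $p\rightarrow\infty$ lie between $e^{\mu_k/k}$ and $(k!)^{1/2k}$. Is the lower value the true limit? For $k=3$ this would say that the maximal torsion of a sum complex is $\exp\big((\frac{3\zeta(3)}{2\pi^2}+o(1))N\big)$.
\end{itemize}

\end{document}
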